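\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\title[$\tau$-convergence and Euler forms]
{$\tau$-convergence and Euler forms for\\ minimal brick-infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\coker}{\opname{coker}}
\renewcommand{\ker}{\opname{ker}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\GL}{\opname{GL}}
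\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra with dense $g$-vector fan, almost all of whose bricks are faithful. We characterize the $\tau$-convergence property of $A$ in terms of its Euler form. We then exhibit a minimal brick-infinite algebra of this kind which does not have the property. This answers a question of Mousavand and Paquette and disproves the statement to which they reduced the second brick-Brauer--Thrall conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A central task in $\tau$-tilting theory \cite{AIR}, see also \cite{DF}, is to understand the algebras with infinitely many indecomposable $\tau$-rigid modules. By \cite{DIJ}, these are the \emph{brick-infinite} algebras. The second brick-Brauer--Thrall conjecture \cite[Conjecture 6.0.1]{Mousavand} predicts that such an algebra has infinitely many bricks of the same dimension. Mousavand and Paquette \cite[Theorem A]{MP2} recently proved this whenever some lattice point lies outside the $g$-vector fan. Whether such a point always exists is a question of Demonet \cite[Question 3.49]{Demonet}. By \cite[Corollary F]{MP2}, it is enough to prove the conjecture for the algebras $A$ such that
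\begin{itemize}
\item[(i)] $A$ is \emph{minimal brick-infinite}: it is brick-infinite and its proper quotients are not;
\item[(ii)] $A$ is \emph{$g$-tame}: its $g$-vector fan is dense;
\item[(iii)] all but finitely many bricks of $A$ are faithful.
\end{itemize}
By \cite[Theorem 1.3]{MP1}, a lattice point outside the fan exists if $A$ has the \emph{$\tau$-convergence property}, that is, if there are indecomposable $\tau$-rigid modules $M_1,M_2,\dots$ with
\begin{equation}\label{convergence}
\lim_{i\to\infty}\frac{\dim\End(M_i)}{(\dim M_i)^2}=0.
\end{equation}

The conjecture would therefore follow if (i), (ii) and (iii) implied $\tau$-convergence. This route is proposed in the remark after \cite[Corollary F]{MP2}, which also asks which algebras satisfying the three conditions have the property. It is shown there that (i) and (ii) alone do not suffice. Here we prove that an algebra satisfying (ii) and (iii) has the property exactly when its Euler form vanishes on a nonzero module of projective dimension at most one (Theorem \ref{criterion}). We then give a monomial algebra of dimension $14$ which satisfies (i), (ii) and (iii) and has a positive definite Euler form (Theorem \ref{counterexample}). So the proposed implication is false, in every characteristic. Our algebra does have infinitely many bricks of the same dimension, and we settle neither the conjecture itself nor Demonet's question.

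\section{$\tau$-convergence}

We work over an algebraically closed field $k$. Algebras are basic and finite dimensional, and modules are finite dimensional left modules. Our references are \cite{AIR} for $\tau$-rigid modules, \cite{DF} for projective presentations and \cite{DIJ} for bricks and the $g$-vector fan.

\begin{notation}
Let $A$ be an algebra with $n$ simple modules. Put $K=K_0(\proj A)$ and fix a norm on $K_\R=K\otimes\R$. For $\theta\in K_\R$ and a module $M$, the number $\theta(M)$ is defined by linearity from $[P](M)=\dim\Hom(P,M)$. The \emph{Euler form} $q$ is the quadratic form on $K_\R$ attached to the bilinear form $([P],[P'])\mapsto\dim\Hom(P,P')$.

A \emph{presentation} is any morphism $f:P_1\to P_0$ of projective modules, and its \emph{class} is $[f]=[P_0]-[P_1]$. If $M=\coker f$, we write $E(f)$ for the cokernel of $\Hom(f,M)$. Counting dimensions gives
\begin{equation}\label{euler}
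\dim\End(M)-\dim E(f)=[f](M)=q([f])+[f](\ker f).
\end{equation}
When $f$ is injective, this reads
\begin{equation}\label{euler injective}
\dim\End(M)-\dim\Ext^1(M,M)=q([f]).
\end{equation}
We call $f$ \emph{rigid} if $E(f)=0$. The following facts from \cite{AIR,DF} are used without further comment. A presentation is rigid if and only if its orbit under $\Aut(P_0)\times\Aut(P_1)$ is dense in $\Hom(P_1,P_0)$. After removing a direct summand which is an isomorphism, the two terms of a rigid presentation have no common indecomposable summand. The cokernel of a rigid presentation is $\tau$-rigid, and the minimal presentation of a $\tau$-rigid module is rigid. A $\tau$-rigid module is determined by the class of its minimal presentation and has at most $n$ non-isomorphic indecomposable summands. If it is faithful, it has projective dimension at most one. Finally, the $g$-vector fan is a union of rational cones whose lattice points are the classes of the rigid presentations.
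\end{notation}

\begin{theorem}\label{criterion}
Let $A$ be a $g$-tame algebra such that all but finitely many bricks are faithful. Then $A$ has the $\tau$-convergence property if and only if there is a nonzero module $X$ of projective dimension at most one with
\begin{equation*}
\dim\End(X)=\dim\Ext^1(X,X).
\end{equation*}
\end{theorem}

Both implications rest on the next proposition.

\begin{proposition}\label{approximation}
Let $A$ be $g$-tame and let $f$ be an injective presentation of class $\theta\neq0$. Then $q(\theta)\geq0$. If $q(\theta)=0$, then $A$ has the $\tau$-convergence property.
\end{proposition}

\begin{proof}
Put $X=\coker f$, which is nonzero since $\theta\neq 0$. Let $0<\varepsilon<1$. The constants implied by the symbol $O$ below depend only on $A$, $f$ and the norm. As the rational points of the fan are dense in $K_\R$, there are an integer $N\geq1$ and the class $\eta$ of a rigid presentation with $|\eta-N\theta|\leq\varepsilon N$. Write $\eta-N\theta=[R_0]-[R_1]$, where the projective modules $R_0$ and $R_1$ have no common summand. Both have dimension $O(\varepsilon N)$. Let $f':Q_1\to Q_0$ be the direct sum of $N$ copies of $f$ and of the zero map $R_1\to R_0$. Then $[f']=\eta$ and $\ker f'=R_1$.

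The space $\Hom(Q_1,Q_0)$ contains a rigid presentation $g$: take one of class $\eta$ whose terms have no common summand, and add an identity map. Since the orbit of $g$ is dense, $\dim\ker g\leq\dim\ker f'=O(\varepsilon N)$. For the $\tau$-rigid module $M=\coker g$ we obtain, using \eqref{euler},
\begin{equation*}
\dim M=N\big(\dim X+O(\varepsilon)\big),\qquad
\dim\End(M)=N^2\big(q(\theta)+O(\varepsilon)\big).
\end{equation*}
Letting $\varepsilon$ tend to $0$ in the second equality gives $q(\theta)\geq0$.

Suppose that $q(\theta)=0$ and that $\varepsilon$ is small. The module $M$ is nonzero and has a direct summand $L^a$ with $L$ indecomposable and $a\dim L\geq(\dim M)/n$. Since $a^2\dim\End(L)\leq\dim\End(M)$, we get
\begin{equation*}
\frac{\dim\End(L)}{(\dim L)^2}\leq n^2\,\frac{\dim\End(M)}{(\dim M)^2}=O(\varepsilon).
\end{equation*}
As $\varepsilon$ is arbitrary, this gives a sequence satisfying \eqref{convergence}. The quotient on the left is always positive, so the members of the sequence can be chosen pairwise non-isomorphic.
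\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $X$ exists, apply \eqref{euler injective} and Proposition \ref{approximation} to its minimal presentation.

Conversely, let $(M_i)$ satisfy \eqref{convergence}. We may assume that the $M_i$ are pairwise non-isomorphic. As in \cite{MP1}, we pass to a limit of their $g$-vectors. By \cite[Theorem 4.1]{DIJ}, the quotient of an indecomposable $\tau$-rigid module by the images of its radical endomorphisms is a brick, and this brick determines the module. Thus almost every $M_i$ has a faithful quotient, hence is faithful, and we discard the others. The minimal presentation of $M_i$ is then injective. Its class $\theta_i$ satisfies $q(\theta_i)=\dim\End(M_i)$. Moreover $\dim M_i=O(|\theta_i|)$, because the two terms of the presentation have no common summand. So any accumulation point $\theta$ of the unit vectors $\theta_i/|\theta_i|$ satisfies $q(\theta)=0$.

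Let $DA=\Hom_k(A,k)$ and consider the cone
\begin{equation*}
\mathcal{P}=\{\eta\in K_\R\mid \eta(Y)\geq0\text{ for every quotient $Y$ of $DA$}\}.
\end{equation*}
It is rational polyhedral, since the quotients of $DA$ have only finitely many dimension vectors. A presentation $f$ is injective if and only if $\Hom(f,DA)$ is surjective. In this case $\Hom(f,Y)$ is surjective for every quotient $Y$ of $DA$, so that $[f]\in\mathcal{P}$. In particular, $\theta\in\mathcal{P}$.

We now use the following result of Fei \cite[Theorem 3.6]{Fei} and Asai--Iyama \cite[Theorem 4.3]{AI}: if $\eta\in K$ is nonnegative on all quotients of a module $L$, then there are an integer $\ell\geq1$ and a presentation $f$ of class $\ell\eta$ such that $\Hom(f,L)$ is surjective. For $L=DA$, it says that every rational point of $\mathcal{P}$ has a positive multiple which is the class of an injective presentation. By Proposition \ref{approximation} and continuity, $q\geq0$ on $\mathcal{P}$.

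Let $F$ be the face of $\mathcal{P}$ containing $\theta$ in its relative interior, and let $V$ be its linear span. The form $q|_V$ has a local minimum at $\theta$, so $\theta$ lies in its radical. This radical is a rational subspace of $K_\R$. Hence it contains nonzero rational points arbitrarily close to $\theta$, and therefore such points in $F$. A positive multiple of one of them is the class of an injective presentation. By \eqref{euler injective}, its cokernel is the required module $X$.
\end{proof}

To apply the criterion we need to solve a small matrix problem.

\begin{definition}
Let $c\in\{3,4\}$ and $H_c=k[x]/(x^c)$. The group $\GL_r(k)\times\GL_m(H_c)$ acts by left and right multiplication on the $r\times m$ matrices over $H_c$. We call $(r,m)$ the \emph{size} of such a matrix, allowing $r=0$ or $m=0$. The matrix is \emph{generic} if its orbit is dense. We put
\begin{equation*}
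b_c(r,m)=r^2-crm+cm^2.
\end{equation*}
Note that $b_3$ is positive definite and that $b_4(r,m)=(r-2m)^2$.
\end{definition}

These matrices are presentations over the algebras of Geiss, Leclerc and Schr\"oer of types $G_2$ and $\widetilde{BC}_1$, whose rigid modules are known \cite{GLS,Pfeifer}. We include a direct proof of what we need, using castling transforms in the manner of Sato and Kimura \cite{SK}.

\begin{lemma}\label{castling}
If $b_c(r,m)\neq0$, there is a generic matrix of size $(r,m)$ which is a direct sum of blocks whose sizes satisfy $b_c\in\{1,c\}$.
\end{lemma}

\begin{proof}
Write $H=H_c$. We use induction on $r+m$. If $r\leq m$, the matrices of rank $r$ modulo $x$ form a single open orbit. It contains a sum of blocks of sizes $(1,1)$ and $(0,1)$. If $r\geq cm$, the matrices whose rows span $H^m$ over $k$ form a single open orbit. It contains a sum of blocks of sizes $(c,1)$ and $(1,0)$. On these four sizes, $b_c$ takes the values $1$ and $c$. For $m<r<cm$ there are two ways to change the size.

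A matrix with $k$-linearly independent rows is determined, up to $\GL_r(k)$, by its row space $U\subseteq H^m$. It is generic if and only if the $\GL_m(H)$-orbit of $U$ is dense in the Grassmannian. The coefficient of $x^{c-1}$ in $\sum u_iv_i$ is a nondegenerate bilinear form on $H^m$. So $U\mapsto U^\perp$ is an isomorphism of Grassmannians, and it turns the action of a matrix in $\GL_m(H)$ into that of its inverse transpose. Thus a generic matrix of size $(cm-r,m)$ yields one of size $(r,m)$.

Similarly, a matrix of rank $m$ modulo $x$ is determined, up to $\GL_m(H)$, by its column module $V$, a free direct summand of $H^r$ of rank $m$. It is generic if and only if the $\GL_r(k)$-orbit of $V$ is dense in the variety of such summands. Taking annihilators for the $H$-bilinear form $\sum u_iv_i$ shows that a generic matrix of size $(r,r-m)$ yields one of size $(r,m)$.

Both constructions commute with direct sums, and both changes of size are linear maps preserving $b_c$. So they preserve the condition on the blocks. The first change lowers $r+m$ if $2r>cm$, and the second one does if $r<2m$. For $c=3$ one of these inequalities always holds. For $c=4$ one of them holds because $b_4(r,m)\neq0$.
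\end{proof}

\begin{theorem}\label{counterexample}
Let $\Lambda$ be the algebra given by the quiver with relations
\begin{equation*}
\xymatrix{
1\ar@(u,l)_{x}\ar@(d,l)^{y}\ar[r]^{a}&2
}
\qquad\qquad x^4=xy=y^2=ax=0,
\end{equation*}
where paths are composed from right to left. Then $\Lambda$ is minimal brick-infinite and $g$-tame, and all but finitely many of its bricks are faithful. It does not have the $\tau$-convergence property.
\end{theorem}

\begin{proof}
The nonzero paths are the $14$ subpaths of $z=ayx^3$, namely $e_2$, $a$ and the paths $x^i$, $yx^i$, $ayx^i$ for $0\leq i\leq3$, where $x^0=e_1$. The element $z$ spans an ideal. Put $\Lambda_4=\Lambda$ and $\Lambda_3=\Lambda/(z)$.

\emph{Step 1. Every nonzero ideal $I$ of $\Lambda$ contains $z$.} The ideal contains a nonzero element $u$ of some $e_j\Lambda e_i$. We have $e_1\Lambda e_2=0$ and $e_2\Lambda e_2=ke_2$, and $e_2\in I$ implies $z\in I$. If $u=\alpha+y\beta\in e_1\Lambda e_1$ with $\alpha,\beta\in H_4$, then one of $ayu=ay\alpha$ and $au=\alpha(0)a+ay\beta$ is nonzero. So we may assume that $u=\gamma a+ay\beta$ with $\gamma\in k$ and $\beta\in H_4$. If $\gamma\neq0$, we use $uyx^3=\gamma z$. If $\gamma=0$, then $ux^i$ is a nonzero multiple of $z$ for some $i$.

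\emph{Step 2. Rigid presentations over $\Lambda_c$.} Since $e_1\Lambda_ce_2=0$, every class is represented by a rigid zero map, except possibly the classes
\begin{equation*}
\theta_{m,p}=m[\Lambda_ce_1]-p[\Lambda_ce_2]
\end{equation*}
with $m,p>0$. A map $f:(\Lambda_ce_2)^p\to(\Lambda_ce_1)^m$ is a $p\times m$ matrix over $e_2\Lambda_ce_1=ka\oplus ayH_c$. The group $\GL_p(k)$ acts on the left and $\GL_m(e_1\Lambda_ce_1)$ acts on the right. Write $f=aF_0+ayF_1$, where $F_0$ has entries in $k$ and $F_1$ has entries in $H_c$. We restrict to the dense open set where $F_0$ has maximal rank. When $c=3$, we lift matrices from $H_3$ to $H_4\subseteq e_1\Lambda_ce_1$ wherever needed. For an $m\times m$ matrix $F$ over $H_4$, the matrix $1+yF$ has inverse $1-yF$, since $xy=y^2=0$.

If $p\leq m$, we may assume that $F_0=(I_p\ 0)$. Then $f=(aI_p\ 0)(1+yF)$, where $F$ is obtained from $F_1$ by adding zero rows. So $(aI_p\ 0)$ is rigid. It is a direct sum of presentations of classes $\theta_{1,1}$ and $\theta_{1,0}$.

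If $p>m$, put $r=p-m$. Row operations over $k$ bring $f$ to the form $\binom{aI_m+ayF}{ayG}$, and right multiplication by $1-yF$ then gives
\begin{equation*}
f_G=\begin{pmatrix}aI_m\\ ayG\end{pmatrix},
\end{equation*}
where $G$ is an $r\times m$ matrix over $H_c$. For $u\in\GL_r(k)$ and $h\in\GL_m(H_4)$, the relation $ax=0$ gives
\begin{equation*}
\begin{pmatrix}h(0)^{-1}&0\\0&u\end{pmatrix}f_G\,h=f_{uGh}.
\end{equation*}
Hence, if $G$ is generic, the orbit closure of $f_G$ contains every $f_{G'}$, and $f_G$ is rigid. The assignment $G\mapsto f_G$ respects direct sums up to a permutation of the rows. By Lemma \ref{castling}, if $b_c(p-m,m)\neq0$, there is therefore a rigid presentation of class $\theta_{m,p}$ which is a direct sum of presentations of classes
\begin{equation}\label{blocks}
\theta_{m',m'+r'}\quad\text{with}\quad b_c(r',m')\in\{1,c\}.
\end{equation}

\emph{Step 3. Conditions {\rm(ii)} and {\rm(iii)}.} For $c=4$, Step 2 shows that the fan contains every lattice point outside the ray spanned by $\theta_{1,3}$. So $\Lambda$ is $g$-tame. For $c=3$, the form $b_3$ is positive definite. Hence Step 2 applies to all classes, and only finitely many classes occur in \eqref{blocks}. The minimal presentation of an indecomposable $\tau$-rigid module is indecomposable and lies in the dense orbit of its space. It follows that $\Lambda_3$ has finitely many indecomposable $\tau$-rigid modules, and so it is brick-finite by \cite[Theorem 4.2]{DIJ}. By Step 1, every proper quotient of $\Lambda$ is a quotient of $\Lambda_3$. Thus all proper quotients are brick-finite, and only finitely many bricks of $\Lambda$ fail to be faithful.

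\emph{Step 4. Condition {\rm(i)}.} It remains to find infinitely many bricks. For $t\in k$, let $U_t\subseteq H_4$ be the subspace spanned by $1$ and $x+tx^3$, and put $W_t=H_4/U_t$. Let $X_t$ be the representation with $H_4\oplus W_t$ at vertex $1$, with $W_t$ at vertex $2$, and with maps
\begin{equation*}
x(h,w)=(xh,0),\qquad y(h,w)=(0,h+U_t),\qquad a(h,w)=w.
\end{equation*}
It satisfies the relations and is generated by $(1,0)$. A morphism $X_t\to X_s$ preserves the kernel $H_4$ of $a$ and commutes with $x$. So it acts on $H_4$ as multiplication by an element $h$, and this element determines it. Commuting with $y$ forces $hU_t\subseteq U_s$. Since $1\in U_t$, we have $h=\alpha+\beta(x+sx^3)$ with $\alpha,\beta\in k$. The element
\begin{equation*}
h(x+tx^3)=\alpha(x+tx^3)+\beta x^2
\end{equation*}
lies in $U_s$ only if $\beta=0$ and $\alpha(t-s)=0$. Hence the $X_t$ are pairwise non-isomorphic bricks of dimension $8$.

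\emph{Step 5. The Euler form.} The spaces $e_1\Lambda e_1$, $e_2\Lambda e_1$, $e_1\Lambda e_2$ and $e_2\Lambda e_2$ have dimensions $8$, $5$, $0$ and $1$. So for all $m,p\in\R$,
\begin{equation}\label{positive}
q(\theta_{m,p})=8m^2-5mp+p^2=\Big(p-\frac{5m}{2}\Big)^2+\frac{7m^2}{4}.
\end{equation}
This form is positive definite. By \eqref{euler injective} and Theorem \ref{criterion}, the algebra $\Lambda$ does not have the $\tau$-convergence property.
\end{proof}

\begin{remark}
The other usual reductions do not remove this example. The algebras $e_1\Lambda e_1$ and $e_2\Lambda e_2$ are local, as is the $\tau$-tilting reduction of $\Lambda$ at any indecomposable $\tau$-rigid pair. So all of them are brick-finite.
\end{remark}

\section{Examples}

We close by comparing $\Lambda$ with an algebra on the other side of Theorem \ref{criterion}, and by computing the limit in \eqref{convergence} for $\Lambda$.

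\begin{example} (Type $\widetilde{BC}_1$)
Let $B$ be the algebra with a loop $x$ at vertex $1$, an arrow $a:1\to2$ and the single relation $x^4=0$. Every nonzero ideal of $B$ contains $ax^3$. The presentations $(Be_2)^r\to(Be_1)^m$ are the $r\times m$ matrices over $H_4$, and the corresponding presentations over $B/(ax^3)$ are the matrices over $H_3$. By Lemma \ref{castling} and the argument of Step 3, the algebra $B$ is $g$-tame and $B/(ax^3)$ is brick-finite. The computation of Step 4 shows that the representations $Y_t=(H_4\to W_t)$ are pairwise non-isomorphic bricks. Thus $B$ satisfies (i), (ii) and (iii).

The Euler form of $B$ takes the value $(r-2m)^2$ on $m[Be_1]-r[Be_2]$. The exact sequence
\begin{equation*}
0\longrightarrow(Be_2)^2\longrightarrow Be_1\longrightarrow Y_t\longrightarrow0
\end{equation*}
shows that it vanishes on $Y_t$. So $B$ has the $\tau$-convergence property. Note that $G\mapsto f_G$ sends the rigid presentations $(Be_2)^r\to(Be_1)^m$ to rigid presentations over $\Lambda$. On classes it is the shear $(m,r)\mapsto(m,m+r)$, which takes the class of the above presentation of $Y_t$ to $\theta_{1,3}$. The Euler form of $\Lambda$ has the value $2$ there.
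\end{example}

\begin{example} (The algebra $\Lambda$)
Let $(M_i)$ be any sequence of pairwise non-isomorphic indecomposable $\tau$-rigid $\Lambda$-modules, with minimal presentations of classes $\theta_{m_i,p_i}$. By Step 2 and \eqref{blocks}, we have $|p_i-3m_i|\leq2$ for almost all $i$. Hence $m_i\to\infty$ and $p_i/m_i\to3$. As in the proof of Theorem \ref{criterion}, almost all $M_i$ have projective dimension at most one. For these, $\dim M_i=13m_i-p_i$, and $\dim\End(M_i)$ is given by \eqref{positive}. Therefore
\begin{equation*}
\lim_{i\to\infty}\frac{\dim\End(M_i)}{(\dim M_i)^2}=\frac{8-15+9}{(13-3)^2}=\frac1{50}.
\end{equation*}
\end{example}

\end{document}
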